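\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\rchi}{\widetilde{\chi}}
\newcommand{\dm}{\diamond}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Hom}{Hom}
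\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}

\title{The equivariant stable homotopy type of partition posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the equivariant stable homotopy type of the $\Sigma_n$-poset of partitions, at all solvable subgroups and locally at any finite set of primes: it is induced from a product of affine groups. In particular, so are the Goodwillie derivatives of the identity at every prime. This gives an affine formula for the Goodwillie layers of every space.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group and $P$ a finite $G$-poset. Write $P^\dm$ for the unreduced suspension of the order complex of $P$, based at one of the cone points, and also for its genuine suspension $G$-spectrum. Let $\cP$ be a set of primes. We call a map $f$ of finite $G$-spectra a \emph{solvable $\cP$-equivalence} if its geometric fixed point map $\Phi^Hf$ is an isomorphism on $H_*(-;\Z_{(p)})$ for all solvable subgroups $H\le G$ and all $p\in\cP$. Equivalently, the $p$-localization of $f$ is a genuine $H$-equivalence for all such $H$ and $p$.

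Let $\Pi_n^*$ be the $\Sigma_n$-poset of partitions of an $n$ element set, with the two extreme partitions removed. M{\o}ller \cite{moller} computed all its equivariant Euler characteristics and found that they are multiplicative functions of $n$, built from $p$-binomial coefficients. We show that the factorization over the primes, and the finite vector spaces behind these coefficients, are present in the equivariant stable homotopy type itself.

\begin{thm}\label{thm:main}
Let $n\ge2$ and let $A$ be the abelian group of order $n$ and squarefree exponent.
\begin{enumerate}
\item For every finite set $\cP$ of primes there is a solvable $\cP$-equivalence of $\Sigma_n$-spectra
\[
\Ind_{\Hol(A)}^{\Sigma_n}\big(\cS^*(A)*\cN(A)\big)^\dm\longrightarrow(\Pi_n^*)^\dm .
\]
\item For some $t\ge1$ there is a $\Sigma_n$-map between the $t$-fold wedge sums of these two spectra which, without any localization, is an $H$-equivalence for every solvable $H\le\Sigma_n$.
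\end{enumerate}
\end{thm}

If $n=\prod_pp^{n_p}$, then $A=\prod_p\F_p^{n_p}$. We identify the $n$ element set with $A$, so that the holomorph
\[
\Hol(A)=A\rtimes\Aut(A)=\prod_p\AGL_{n_p}(\F_p)
\]
is a subgroup of $\Sigma_n$. The poset $\cS^*(A)$ consists of the nontrivial proper subgroups of $A$. The poset $\cN(A)$ consists of the nonempty subsets of $A$ that are \emph{not} cosets of subgroups. The symbol $*$ is the join, and $\Ind_K^GX=G_+\wedge_KX$.

Solvability cannot be dropped for any $n\ge5$: the geometric $\Sigma_n$-fixed points of the source are trivial, and those of the target are $S^0$. The maps we construct are not canonical, and we do not know if $t=1$ is always possible.

Homotopy orbits and equivariant $K$-theory only depend on the solvable subgroups. We therefore obtain a formula for the Goodwillie layers of an arbitrary space in terms of homotopy orbits for the abelian group $A$ (Corollary~\ref{cor:layers}). We also obtain an Euler product for the partition posets themselves (Corollary~\ref{cor:euler}) and integral isomorphisms in equivariant cohomology (Corollary~\ref{cor:coh}).

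The oldest result of this kind is that the complex homology of $\Pi_n^*$ is induced from a cyclic group \cite{klyachko,stanley}. In prime characteristic, Bryant and Schocker \cite{BS} factorized the Lie resolvents in the Green ring. The closest topological result is due to Arone and Dwyer \cite{AD}. For $n=p^a$ they replace $\Pi_n^*$ and $\Sigma_n$ by the Tits building $\cS^*(A)$ and the affine group, but only after smashing with the $n$th power of an odd sphere, passing to homotopy orbits, and localizing at $p$. Arone, Dwyer and Lesh \cite{ADL} extend this to Bredon homology for coefficients satisfying certain centralizer conditions. Some such restriction is needed because the building has the wrong dimension. The factor $\cN(A)$ in Theorem~\ref{thm:main} removes the need for it. The fixed points of $\Pi_n^*$ and its restrictions to Young subgroups were described by Arone and Brantner \cite{AB}.

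The proof has two parts. In Sections~\ref{sec:part} and~\ref{sec:aff} we show that the fixed points of the two sides obey the same recursion. In Section~\ref{sec:pure} we prove a general rigidity theorem: if the fixed points of two finite $G$-spectra are wedges of spheres of matching dimensions, then their Euler characteristics decide whether they are locally equivalent.

\section{Invariant partitions}\label{sec:part}

For a finite lattice $L$, put $L^*=L-\{\widehat0,\widehat1\}$ and
\[
L^\sharp=|L|\big/\big(|L-\{\widehat0\}|\cup|L-\{\widehat1\}|\big).
\]
Thus $L^\sharp=S^0$ if $L$ has one element, and $L^\sharp\simeq\Sigma(L^*)^\dm$ otherwise. The reduced Euler characteristic of $L^\sharp$ is the M\"obius number of $L$, and $(L_1\times L_2)^\sharp=L_1^\sharp\wedge L_2^\sharp$. A \emph{complement} of $\theta\in L$ is an element $\lambda$ with $\lambda\wedge\theta=\widehat0$ and $\lambda\vee\theta=\widehat1$.

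\begin{lemma}[Bj\"orner--Walker \cite{BW}]\label{lem:BW}
If the complements $\lambda$ of $\theta\in L$ form an antichain, then
\[
L^\sharp\simeq\bigvee_\lambda[\widehat0,\lambda]^\sharp\wedge[\lambda,\widehat1]^\sharp .
\]
In particular, $L^\sharp$ is contractible if some element has no complement.
\end{lemma}

Let $S$ be a nonempty finite set. We write $\Pi(S)$ for its lattice of partitions, $S/\lambda$ for the set of blocks of a partition $\lambda$, and
\[
L(S)=\Pi(S)^\sharp .
\]
This is a based $\Sym(S)$-complex with $L(S)^H=(\Pi(S)^H)^\sharp$.

\begin{defn}
Let $H\le\Sym(S)$ and let $V$ be an abelian minimal normal subgroup of $H$. Then $\cT(H,V)$ is the set of $H$-invariant partitions $\lambda$ of $S$ such that $V$ acts freely and transitively on $S/\lambda$.
\end{defn}

For $\lambda\in\cT(H,V)$, every $V$-orbit meets every $\lambda$-block exactly once. So there is a bijection of $H$-sets
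\begin{equation}\label{eq:split}
S\cong S/\lambda\times S/V .
\end{equation}
The next proposition is a version, for arbitrary $H$-sets, of the argument of Kratzer and Th\'evenaz \cite{KT} for subgroup lattices of solvable groups.

\begin{prop}\label{prop:L}
Let $V$ be an abelian minimal normal subgroup of $H\le\Sym(S)$. Then
\[
L(S)^H\simeq\bigvee_{\cT(H,V)}\Sigma\,L(S/V)^H .
\]
\end{prop}

\begin{proof}
Let $\theta\in\Pi(S)^H$ be the partition into $V$-orbits. By \eqref{eq:split}, the elements of $\cT(H,V)$ are complements of $\theta$. Conversely, let $\lambda$ be a complement. Since $\lambda\vee\theta=\widehat1$, the group $V$ is transitive on $S/\lambda$. As $V$ is abelian, an element $v\in V$ that stabilizes one block stabilizes them all. Then $x$ and $vx$ lie in the same block of $\lambda\wedge\theta=\widehat0$ for all $x\in S$, and so $v=1$. Hence $\cT(H,V)$ is the set of complements of $\theta$. It is an antichain, because all its elements have $|V|$ blocks.

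Fix $\lambda\in\cT(H,V)$. The $V$-invariant partitions of $S/\lambda$ are the orbit partitions of the subgroups of $V$. Such a partition is $H$-invariant precisely when the subgroup is normal in $H$. Thus $[\lambda,\widehat1]$ has two elements and $[\lambda,\widehat1]^\sharp=S^1$.

In \eqref{eq:split}, $V$ acts transitively on the first factor and trivially on the second. A $V$-invariant refinement of $\lambda$ is therefore the product of the discrete partition of $S/\lambda$ and a partition $\nu$ of $S/V$. It is $H$-invariant precisely when $\nu$ is. Thus $[\widehat0,\lambda]\cong\Pi(S/V)^H$, and Lemma~\ref{lem:BW} applies.
\end{proof}

\begin{exmp}
Let $H=\Sigma_3$ act freely on $S$ with $m$ orbits. For $V=C_3$ the set $\cT(H,V)$ has $3^m$ elements. For the action of $C_2$ on $S/V$ the corresponding set has $2^{m-1}$ elements. So $L(S)^H$ is a wedge of $3^m2^{m-1}(m-1)!$ spheres of dimension $m+1$. For $m=1,2,3$ the reduced Euler characteristics are $3,-18,216$. These are the higher M\"obius numbers of $\Sigma_3$ tabulated in \cite{moller}.
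\end{exmp}

\section{Invariant affine structures}\label{sec:aff}

\begin{defn}
Let $S$ be a nonempty finite set.
\begin{enumerate}
\item An \emph{affine structure} on $S$ is an abelian subgroup $A\le\Sym(S)$ of squarefree exponent that acts freely and transitively. The set of affine structures is $\Aff(S)$.
\item $\cS(A)$ is the lattice of subgroups of $A$.
\item A \emph{coset} is an orbit in $S$ of a subgroup of $A$. The poset of cosets other than $S$ is $\cC(A)$, and the poset of nonempty subsets of $S$ that are not cosets is $\cN(A)$.
\item $K(S)$ is the based $\Sym(S)$-complex $\bigvee_{A\in\Aff(S)}\cS(A)^\sharp\wedge\cN(A)^\dm$.
\end{enumerate}
\end{defn}

All affine structures on $S$ are conjugate, and the normalizer of $A$ is $\Hol(A)$. For $|S|=n\ge2$, the spaces $K(S)$ and $L(S)$ are therefore the suspensions of the source and the target in Theorem~\ref{thm:main}. For $H\le\Sym(S)$ we have
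\begin{equation}\label{eq:Kfix}
K(S)^H=\bigvee_{A\in\Aff(S)^H}(\cS(A)^H)^\sharp\wedge(\cN(A)^H)^\dm ,
\end{equation}
where $\Aff(S)^H$ is the set of affine structures normalized by $H$.

Let $\rho$ be the reduced real permutation representation of $S$. The order complex of the nonempty proper subsets of $S$ is the unit sphere of $\rho$, and $\cC(A)$ and $\cN(A)$ span complementary full subcomplexes. The same holds for the $H$-fixed posets in the unit sphere of $\rho^H$, for $H\le\Hol(A)$. If $H$ has $m$ orbits on $S$, Alexander duality gives
\begin{equation}\label{eq:alex}
\rH_i\big((\cN(A)^H)^\dm\big)\cong\rH^{m-1-i}\big((\cC(A)^H)^\dm\big).
\end{equation}
The usual duality map $\cC(A)^\dm\wedge\cN(A)^\dm\to S^\rho$ is equivariant and is a duality on all fixed sets. Writing $D$ for the Spanier--Whitehead dual, we get an equivalence of $\Hol(A)$-spectra
\begin{equation}\label{eq:SW}
\cN(A)^\dm\simeq S^\rho\wedge D\,\cC(A)^\dm .
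\end{equation}
If $A=A_1\times A_2$ with factors of coprime orders, then every subgroup and every coset is a product. Hence, equivariantly,
\begin{equation}\label{eq:prod}
\cS(A)^\sharp=\cS(A_1)^\sharp\wedge\cS(A_2)^\sharp,\qquad
\cC(A)^\dm\simeq\cC(A_1)^\dm\wedge\cC(A_2)^\dm ,
\end{equation}
the second because $\cC(A)$ is homeomorphic to $\cC(A_1)*\cC(A_2)$ \cite[Proposition 1.9]{quillen}.

\begin{lemma}\label{lem:base}
If $|S|=n$, then $\rH_*(K(S))$ is free of rank $(n-1)!$ and concentrated in degree $n-1$.
\end{lemma}

\begin{proof}
The spaces $\cS(\F_p^a)^\sharp$ and $\cC(\F_p^a)^\dm$ have free homology concentrated in degree $a$. The ranks are $p^{\binom a2}$, by the Solomon--Tits theorem, and $\prod_{i=1}^a(p^i-1)$, by its affine analogue \cite[\S1]{lusztig}. The product of the two ranks is $|\GL_a(\F_p)|$. By \eqref{eq:alex} and \eqref{eq:prod}, the homology of $\cS(A)^\sharp\wedge\cN(A)^\dm$ is free of rank $|\Aut(A)|$ and concentrated in degree $n-1$. Finally, there are $n!/(n|\Aut(A)|)$ affine structures.
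\end{proof}

\begin{lemma}\label{lem:fitting}
Let $A\in\Aff(S)^H$ and let $V$ be a normal $q$-subgroup of $H$ for some prime $q$. The summand of \eqref{eq:Kfix} indexed by $A$ is acyclic unless $V\le A$.
\end{lemma}

\begin{proof}
Assume that the summand is not acyclic, and let $A_0=C_A(V)$. A transitive abelian permutation group is its own centralizer, so it is enough to show that $A_0=A$.

By Lemma~\ref{lem:BW}, the $H$-invariant subgroup $A_0$ has an $H$-invariant complement in $A$. Hence $V$ fixes no nontrivial element of $A/A_0$. Since $V$ is a $q$-group, the order of $A/A_0$ is prime to $q$. Therefore $V$ has a fixed point in $S/A_0$. The fixed point is unique, because two fixed points differ by a $V$-fixed element of $A/A_0$. It is thus fixed by $H$. Let $F\subseteq S$ be the corresponding $H$-invariant coset of $A_0$.

Suppose that $A_0\ne A$, so that $F\in\cC(A)^H$. The image in $S/A_0$ of any $F'\in\cC(A)^H$ is a $V$-invariant set of size prime to $q$, and so it contains the fixed point. This means that $F'\cap F$ is nonempty and hence belongs to $\cC(A)^H$. Now $F'\supseteq F'\cap F\subseteq F$ is a contraction of $\cC(A)^H$. By \eqref{eq:alex} the summand is acyclic, a contradiction.
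\end{proof}

\begin{prop}\label{prop:K}
Let $V$ be an abelian minimal normal subgroup of $H\le\Sym(S)$. Then
\[
\rH_*\big(K(S)^H\big)\cong\bigoplus_{\cT(H,V)}\rH_{*-1}\big(K(S/V)^H\big).
\]
\end{prop}

\begin{proof}
The group $V$ is elementary abelian. By Lemma~\ref{lem:fitting} we need only consider the $A\in\Aff(S)^H$ that contain $V$. For these, $A/V\in\Aff(S/V)^H$. The $H$-invariant subsets of $S$ are the preimages of the $H$-invariant subsets of $S/V$, and cosets correspond to cosets. Thus $\cN(A)^H\cong\cN(A/V)^H$.

The subgroup $V$ is an atom of $\cS(A)^H$. Its complements $B$ all have the same order, and they satisfy $[1,B]\cong\cS(A/V)^H$ and $[B,A]\cong[1,V]$. By Lemma~\ref{lem:BW}, the homology of $K(S)^H$ is that of
\[
\bigvee_{(A,B)}\Sigma\,(\cS(A/V)^H)^\sharp\wedge(\cN(A/V)^H)^\dm ,
\]
where $A\in\Aff(S)^H$ contains $V$ and $B$ is an $H$-invariant complement of $V$ in $A$.

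Send $(A,B)$ to $(\lambda,A/V)\in\cT(H,V)\times\Aff(S/V)^H$, where $\lambda$ is the partition into $B$-orbits. This is a bijection. Indeed, given $(\lambda,\bar A)$, use \eqref{eq:split} to let $\bar A$ act on $S$ through the second factor. The resulting subgroup $B\le\Sym(S)$ is normalized by $H$ and commutes with $V$, and $A=V\times B$ is an affine structure. The two constructions are inverse to each other. The proposition now follows from \eqref{eq:Kfix} for $S/V$.
\end{proof}

\begin{thm}\label{thm:fix}
For every solvable $H\le\Sym(S)$, the graded groups $\rH_*(L(S)^H)$ and $\rH_*(K(S)^H)$ are isomorphic, free abelian, and concentrated in a single degree.
\end{thm}

\begin{proof}
We use induction on $n=|S|$. If $H=1$, this is Lemma~\ref{lem:base} together with the classical fact that $L(S)$ is a wedge of $(n-1)!$ spheres of dimension $n-1$. Otherwise $H$ has an abelian minimal normal subgroup $V$, and $|S/V|<n$. Apply the induction hypothesis to the image of $H$ in $\Sym(S/V)$, and use Propositions~\ref{prop:L} and~\ref{prop:K}.
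\end{proof}

\section{Euler characteristics of pure $G$-spectra}\label{sec:pure}

Let $G$ be any finite group. By a finite $G$-spectrum we mean the desuspension of a finite based $G$-CW complex by a representation. We refer to \cite{LMS} for duality, transfers and geometric fixed points. Put $W_H=N_G(H)/H$.

\begin{defn}
Let $d$ be an integer valued function on the solvable subgroups of $G$. A finite $G$-spectrum $X$ is \emph{$d$-pure} if, for every solvable $H\le G$, the homology of $\Phi^HX$ is free abelian and concentrated in degree $d(H)$. We denote this $\Z W_H$-lattice, which may be zero, by $M_H(X)$.
\end{defn}

\begin{thm}\label{thm:rigid}
Let $X$ and $Y$ be $d$-pure finite $G$-spectra with $\chi(\Phi^HX)=\chi(\Phi^HY)$ for all solvable $H\le G$.
\begin{enumerate}
\item For every finite set $\cP$ of primes there is a solvable $\cP$-equivalence $X\to Y$.
\item For some $t\ge1$ there is a $G$-map $X^{\vee t}\to Y^{\vee t}$ that is an $H$-equivalence for all solvable $H\le G$.
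\end{enumerate}
\end{thm}

The case where all the lattices have rank one belongs to the theory of homotopy representations of tom Dieck and Petrie \cite{tDP}. Spaces with a similar purity property were related to endo-permutation modules by Yal\c{c}{\i}n \cite{yalcin}. Our downward induction over subgroups, with Smith theory providing projectivity at each step, follows the pattern of Oliver \cite{oliver}.

We prove three lemmas first. In the first two, $X$ and $Y$ are as in the theorem. For $W$-modules $M,M'$ and an additive map $\psi\colon M\to M'$, write $\Tr\psi=\sum_{w\in W}w\psi w^{-1}$.

\begin{lemma}\label{lem:real}
Let $H\le G$ be solvable and $\psi\in\Hom_\Z(M_H(X),M_H(Y))$. There is a $G$-map $g\colon X\to Y$ such that $M_H(g)=\Tr\psi$, and $M_J(g)=0$ for all solvable $J$ that are not subconjugate to $H$.
\end{lemma}

\begin{proof}
Let $Z=DX\wedge Y$. For $J\le H$, the finite spectrum $\Phi^JZ=D\Phi^JX\wedge\Phi^JY$ has homology $\Hom_\Z(M_J(X),M_J(Y))$ in degree $0$ and no other homology. So it is connective, and this group is its $\pi_0$. Consider the isotropy separation sequence
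\[
(E\mathcal F_+\wedge Z)^J\longrightarrow Z^J\longrightarrow\Phi^JZ ,
\]
where $\mathcal F$ is the family of proper subgroups of $J$. The first term is a homotopy colimit of spectra $Z^{J'}$ with $J'<J$. By induction on $J$, all three terms are connective. Therefore $\pi_0Z^H\to\pi_0\Phi^HZ$ is surjective, and $\psi$ is induced by an $H$-map $h\colon X\to Y$.

Let $g$ be the transfer of $h$ from $H$ to $G$. The functor $\Phi^J$ annihilates transfers from proper subgroups of $J$. By the double coset formula, $\Phi^Jg$ is thus a sum indexed by $(G/H)^J$ of conjugates of geometric fixed point maps of $h$. The sum is empty unless $J$ is subconjugate to $H$, and for $J=H$ it induces $\Tr\psi$.
\end{proof}

\begin{lemma}\label{lem:smith}
Let $H\le G$ be solvable.
\begin{enumerate}
\item The $W_H$-lattices $M_H(X)$ and $M_H(Y)$ have the same character.
\item Let $f\colon X\to Y$ be a $G$-map such that $M_J(f)\otimes\Z_{(p)}$ is an isomorphism for all solvable $J>H$. Then the two-term complex $M_H(f)\otimes\Z_p$ is perfect over $\Z_pP$ for a Sylow $p$-subgroup $P$ of $W_H$.
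\end{enumerate}
\end{lemma}

\begin{proof}
Smashing with the sphere of a complex representation changes $d$ by an even function and does not change the lattices $M_J$. So we may assume that $X$ and $Y$ are finite based $G$-CW complexes and that $f$ is cellular.

(1) By the Lefschetz formula, the trace of $w\in N_G(H)$ on $M_H(X)$ is $(-1)^{d(H)}\rchi(X^{\langle H,w\rangle})$, and likewise for $Y$. The group $\langle H,w\rangle$ is solvable, so the traces agree.

(2) Let $C$ be the mapping cone of $f$. The preimage in $N_G(H)$ of any subgroup of $P$ is solvable. Thus $(C^H)^Q$ is $\Z_{(p)}$-acyclic for $1\ne Q\le P$. These subcomplexes are closed under intersection, so their union is $\Z_{(p)}$-acyclic too. (For $P=1$ take the base point as the union.) The remaining cells of $C^H$ are permuted freely by $P$. Hence the reduced cellular chain complex of $C^H$ over $\Z_p$ is perfect over $\Z_pP$. By purity, it is isomorphic in the derived category to a shift of the two-term complex $M_H(f)\otimes\Z_p$.
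\end{proof}

\begin{lemma}\label{lem:alg}
Let $W$ be a finite group and $\varphi\colon M\to M'$ a homomorphism of $\Z_pW$-lattices with the same character. Assume that $\varphi$, as a two-term complex, is perfect over $\Z_pP$ for a Sylow $p$-subgroup $P$. Then $\varphi+\Tr\psi$ is an isomorphism for some $\psi\in\Hom_{\Z_p}(M,M')$.
\end{lemma}

\begin{proof}
Recall that an exact sequence of lattices splits when its first term is projective. In particular, a lattice of finite projective dimension is projective.

Choose a surjection $F\to M'$ with $F$ free of finite rank. The kernel of $M\oplus F\to M'$ has finite projective dimension over $\Z_pP$. It is therefore projective over $\Z_pP$, and hence over $\Z_pW$. So $M\oplus F\to M'$ splits, and $\varphi$ is invertible modulo maps that factor through projectives.

Write $M=M_0\oplus M_1$ and $M'=M_0'\oplus M_1'$, where $M_1,M_1'$ are projective and $M_0,M_0'$ have no nonzero projective summands. The component $\varphi_0\colon M_0\to M_0'$ is again invertible modulo maps that factor through projectives. Such endomorphisms of $M_0$ form an ideal without nonzero idempotents in the semiperfect ring $\End_{\Z_pW}(M_0)$, so they lie in the radical. The same holds for $M_0'$. Hence $\varphi_0$ is an isomorphism.

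It follows that $M_1$ and $M_1'$ have the same character. Since they are projective, there is an isomorphism $\varphi_1\colon M_1\to M_1'$ \cite[\S16.1]{serre}. The difference $(\varphi_0\oplus\varphi_1)-\varphi$ factors through a projective module, and so it has the form $\Tr\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
(1) List representatives $H_1,H_2,\dots$ of the conjugacy classes of solvable subgroups, with $|H_1|\ge|H_2|\ge\cdots$. Start with $f=0$. Suppose that $M_{H_j}(f)\otimes\Z_{(p)}$ is an isomorphism for all $j<i$ and $p\in\cP$, and let $H=H_i$.

For each $p\in\cP$, Lemmas~\ref{lem:smith} and~\ref{lem:alg} give a $\Z_p$-linear map $\psi_p$ such that $M_H(f)+\Tr\psi_p$ is invertible. Choose $\psi\in\Hom_\Z(M_H(X),M_H(Y))$ with $\psi\equiv\psi_p\bmod p$ for all $p\in\cP$, and let $g$ be the map of Lemma~\ref{lem:real}. Then $M_H(f+g)$ is invertible modulo $p$, and so over $\Z_{(p)}$, for all $p\in\cP$. No $H_j$ with $j<i$ is subconjugate to $H$, so $M_{H_j}(f+g)=M_{H_j}(f)$. Replace $f$ by $f+g$ and continue.

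(2) For $U,U'\in\{X,Y\}$, let $\Lambda(U,U')$ be the image of $[U,U']^G$ in
\[
\prod_i\Hom_{\Z W_{H_i}}\big(M_{H_i}(U),M_{H_i}(U')\big).
\]
The maps of Lemma~\ref{lem:real} form a triangular system, which shows that this image has finite index. Thus $\Lambda=\Lambda(X,X)$ is an order in a semisimple $\Q$-algebra, and $I=\Lambda(X,Y)$ is a right $\Lambda$-lattice.

Let $p$ be any prime. By (1) there are solvable $\{p\}$-equivalences $f_p\colon X\to Y$ and $g_p\colon Y\to X$. The determinants of $g_pf_p$ and $f_pg_p$ are prime to $p$. By the Cayley--Hamilton theorem, these two elements are units in $\Lambda_{(p)}$ and $\Lambda(Y,Y)_{(p)}$. Hence $f_p$ is a basis of $I_{(p)}$ over $\Lambda_{(p)}$, and $I$ is locally free of rank one.

The locally free class group of $\Lambda$ is finite, and stably free $\Lambda$-modules of rank at least $2$ are free \cite[\S49]{CR}. So there is an isomorphism $\Lambda^t\to I^t$ for some $t$. Lift its matrix to a $G$-map $f\colon X^{\vee t}\to Y^{\vee t}$. At each prime $p$, this matrix is the product of $f_p^{\vee t}$ and an element of $\GL_t(\Lambda_{(p)})$. Therefore $\Phi^Jf$ is an integral homology isomorphism of finite spectra, and so an equivalence, for every solvable $J$. Geometric fixed points detect equivalences, so $f$ is an $H$-equivalence for every solvable $H$.
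\end{proof}

\section{The stable homotopy type of partition posets}

Write $L_n$ and $K_n$ for $L(S)$ and $K(S)$ when $S$ is the standard $n$ element set.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The source and the target are $\Sigma^{-1}K_n$ and $\Sigma^{-1}L_n$. By Theorem~\ref{thm:fix}, they are $d$-pure for a common function $d$ and have the same Euler characteristics at all solvable subgroups. Apply Theorem~\ref{thm:rigid}.
\end{proof}

The $n$th Goodwillie derivative of the identity functor of based spaces is $DL_n$ \cite{johnson,AM}. Thus the $n$th layer of the Goodwillie tower of a based space $X$ is the infinite loop space of
\[
\mathbf D_n(X)=(DL_n\wedge\Sigma^\infty X^{\wedge n})_{h\Sigma_n}.
\]
With $A$ as in Theorem~\ref{thm:main}, define the spectrum with $\Aut(A)$-action
\[
T_A(X)=\big(\cC(A)^\dm\wedge(\Sigma^{-1}\Sigma^\infty X)^{\wedge n}\big)_{hA}.
\]

\begin{cor}\label{cor:layers}
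For every $n\ge2$ and every prime $p$ there is a $p$-local equivalence, natural in the based space $X$,
\[
\mathbf D_n(X)\longrightarrow\Sigma\big(D\cS(A)^\sharp\wedge T_A(X)\big)_{h\Aut(A)} .
\]
If $n=p^a$, then $\mathbf D_n(X)_{(p)}\simeq\Sigma^{1-a}\varepsilon\,T_A(X)_{(p)}$, where $\varepsilon\in\Z_{(p)}\GL_a(\F_p)$ is the Steinberg idempotent.
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} gives a $\Sigma_n$-map $DL_n\to DK_n$ that is a $p$-local equivalence of underlying spectra. By \eqref{eq:SW},
\[
DK_n\simeq\Ind_{\Hol(A)}^{\Sigma_n}\big(D\cS(A)^\sharp\wedge\cC(A)^\dm\wedge S^{-\rho}\big),
\]
and $S^{-\rho}\wedge\Sigma^\infty X^{\wedge n}\simeq\Sigma(\Sigma^{-1}\Sigma^\infty X)^{\wedge n}$. The group $A$ acts trivially on $\cS(A)$. Taking homotopy orbits first for $A$ and then for $\Aut(A)$ proves the first claim.

Let $n=p^a$ and $\Gamma=\GL_a(\F_p)$, and localize at $p$. The homology of $D\cS(A)^\sharp$ is the dual of the Steinberg module, in degree $-a$. This module is projective and self-dual, so as a right module it is isomorphic to $\varepsilon\Z_{(p)}\Gamma$. Choose a map $S^{-a}\to D\cS(A)^\sharp$ representing $\varepsilon$. By projectivity the homotopy orbit spectral sequence collapses, and the composite
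\[
\Sigma^{-a}\varepsilon\,T_A(X)\longrightarrow S^{-a}\wedge T_A(X)\longrightarrow\big(D\cS(A)^\sharp\wedge T_A(X)\big)_{h\Gamma}
\]
is a homology isomorphism of bounded below spectra.
\end{proof}

For odd spheres $X$, a Steinberg formula for $\mathbf D_{p^a}(X)$ was obtained in \cite{AD}. Corollary~\ref{cor:layers} makes no assumption on $X$.

Let $\rho_n$ be the reduced standard representation of $\Sigma_n$, and embed $\Sigma_a\times\Sigma_b$ in $\Sigma_{ab}$ through the product action.

\begin{cor}\label{cor:euler}
Let $a$ and $b$ be coprime. For every finite set $\cP$ of primes there is a solvable $\cP$-equivalence
\[
\Ind_{\Sigma_a\times\Sigma_b}^{\Sigma_{ab}}\big(S^{\rho_a\otimes\rho_b}\wedge L_a\wedge L_b\big)\longrightarrow L_{ab}.
\]
\end{cor}

\begin{proof}
The restriction of $\rho_{ab}$ to $\Sigma_a\times\Sigma_b$ is $\rho_a\oplus\rho_b\oplus(\rho_a\otimes\rho_b)$. By \eqref{eq:SW} and \eqref{eq:prod},
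\[
K_{ab}\simeq\Ind_{\Sigma_a\times\Sigma_b}^{\Sigma_{ab}}\big(S^{\rho_a\otimes\rho_b}\wedge K_a\wedge K_b\big)
\]
as $\Sigma_{ab}$-spectra. By Theorem~\ref{thm:fix} and the K\"unneth formula, replacing each $K$ by $L$ does not change the homology of the fixed points of either side at any solvable subgroup. Hence Theorem~\ref{thm:rigid} applies.
\end{proof}

By a theorem of Dress \cite{dress}, the Burnside ring of $\Sigma_n$ contains an idempotent $e$ with mark $1$ at the solvable subgroups and mark $0$ at all others.

\begin{cor}\label{cor:coh}
Let $E$ be a genuine $\Sigma_n$-spectrum on which $e$ acts as the identity, and suppose that all the groups $\pi_i^HE$ are finitely generated. Then, in every degree $i$,
\[
\widetilde E^i_{\Sigma_n}\big((\Pi_n^*)^\dm\big)\cong\widetilde E^i_{\Hol(A)}\big((\cS^*(A)*\cN(A))^\dm\big).
\]
This applies to real and complex equivariant $K$-theory, and to Bredon cohomology with coefficients in the fixed point Mackey functor of any finitely generated $\Z\Sigma_n$-module.
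\end{cor}

\begin{proof}
Let $C$ be the cone of the map in Theorem~\ref{thm:main}(2). All geometric fixed points of the summand $eC$ vanish, so $eC$ is trivial and $\widetilde E^*_{\Sigma_n}(C)=0$. The two groups are thus finitely generated abelian groups with isomorphic $t$th powers, and so they are isomorphic.

The Burnside ring acts on $K$-theory through the representation ring. The image of $e$ there is $1$, because cyclic groups are solvable. On fixed point Mackey functors it acts through the mark at the trivial subgroup, which is $1$ for $e$.
\end{proof}

\begin{exmp}
We finish by reading off the main theorem of \cite{moller} from the affine side. The $r$th reduced equivariant Euler characteristic is invariant under induction. So $\rchi_r(\Pi_n^*,\Sigma_n)$ is $|\Hol(A)|^{-1}$ times the sum, over the commuting $r$-tuples in $\Hol(A)$, of the reduced Euler characteristics of their fixed sets in $\cS(A)^\sharp\wedge\cN(A)^\dm$.

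By Lemma~\ref{lem:fitting}, only tuples in $A$ contribute. Let $k=\prod_pp^{k_p}$ divide $n$. The number of tuples that generate a subgroup of order $k$, and the contribution of each of them, are
\[
\prod_p\binom r{k_p}_p\prod_{i=0}^{k_p-1}(p^{n_p}-p^i)
\qquad\text{and}\qquad
(-1)^{n/k-1}\prod_p(-1)^{n_p}p^{\binom{n_p}2}\prod_{i=1}^{n_p-k_p}(1-p^i).
\]
Multiplying these and dividing by $|\Hol(A)|=n\prod_p|\GL_{n_p}(\F_p)|$ gives M{\o}ller's formula
\[
\rchi_r(\Pi_n^*,\Sigma_n)=\frac1n\sum_{k\mid n}(-1)^{n/k-1}\prod_p(-1)^{k_p}p^{\binom{k_p}2}\binom r{k_p}_p .
\]
\end{exmp}

\begin{thebibliography}{99}

\bibitem{AB} G.~Arone and L.~Brantner, \emph{The action of Young subgroups on the partition complex}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{133} (2021), 47--156.

\bibitem{AD} G.~Arone and W.~G. Dwyer, \emph{Partition complexes, Tits buildings and symmetric products}, Proc. London Math. Soc. (3) \textbf{82} (2001), 229--256.

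\bibitem{ADL} G.~Arone, W.~G. Dwyer, and K.~Lesh, \emph{Bredon homology of partition complexes}, Doc. Math. \textbf{21} (2016), 1227--1268.

\bibitem{AM} G.~Arone and M.~Mahowald, \emph{The Goodwillie tower of the identity functor and the unstable periodic homotopy of spheres}, Invent. Math. \textbf{135} (1999), 743--788.

\bibitem{BW} A.~Bj\"orner and J.~W. Walker, \emph{A homotopy complementation formula for partially ordered sets}, European J. Combin. \textbf{4} (1983), 11--19.

\bibitem{BS} R.~M. Bryant and M.~Schocker, \emph{Factorisation of Lie resolvents}, J. Pure Appl. Algebra \textbf{208} (2007), 993--1002.

\bibitem{CR} C.~W. Curtis and I.~Reiner, \emph{Methods of representation theory}, Vol.~II, Wiley, 1987.

\bibitem{tDP} T.~tom Dieck and T.~Petrie, \emph{Homotopy representations of finite groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{56} (1982), 129--169.

\bibitem{dress} A.~Dress, \emph{A characterisation of solvable groups}, Math. Z. \textbf{110} (1969), 213--217.

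\bibitem{johnson} B.~Johnson, \emph{The derivatives of homotopy theory}, Trans. Amer. Math. Soc. \textbf{347} (1995), 1295--1321.

\bibitem{klyachko} A.~A. Klyachko, \emph{Lie elements in the tensor algebra}, Siberian Math. J. \textbf{15} (1974), 914--920.

\bibitem{KT} C.~Kratzer and J.~Th\'evenaz, \emph{Type d'homotopie des treillis et treillis des sous-groupes d'un groupe fini}, Comment. Math. Helv. \textbf{60} (1985), 85--106.

\bibitem{LMS} L.~G. Lewis, J.~P. May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{lusztig} G.~Lusztig, \emph{The discrete series of $GL_n$ over a finite field}, Ann. of Math. Studies 81, Princeton University Press, 1974.

\bibitem{moller} J.~M. M{\o}ller, \emph{Equivariant Euler characteristics of partition posets}, arXiv preprint, December 2015.

\bibitem{oliver} R.~Oliver, \emph{Fixed-point sets of group actions on finite acyclic complexes}, Comment. Math. Helv. \textbf{50} (1975), 155--177.

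\bibitem{quillen} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{serre} J.-P. Serre, \emph{Linear representations of finite groups}, Springer, 1977.

\bibitem{stanley} R.~P. Stanley, \emph{Some aspects of groups acting on finite posets}, J. Combin. Theory Ser. A \textbf{32} (1982), 132--161.

\bibitem{yalcin} E.~Yal\c{c}{\i}n, \emph{Equivariant Moore spaces and the Dade group}, Adv. Math. \textbf{309} (2017), 209--237.

\end{thebibliography}

\end{document}
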